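\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Quantum Lower Bound for the Cutoff Parameter in Exotic Compact Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Exotic Compact Object (ECO) can take the place of a Black Hole (BH) only if gravitational collapse is halted outside the Schwarzschild radius $r_s$. The areal distance $\epsilon$ from $r_s$ at which the classical collapse ends is the cutoff parameter, and entropy arguments place it near $l_p^2/r_s$. We consider a thin shell, transparent to light, that falls classically to $r_s+\epsilon$ and then follows an arbitrary timelike trajectory outside $r_s$. We prove that the renormalized electromagnetic energy in a layer of its flat interior is at least $\gamma\hbar A/\epsilon^3$, where $A=4\pi r_s^2$ and $\gamma>0$ does not depend on how the shell is halted. This holds for the in-vacuum and for every initial state that does not already carry that much energy. The proof includes all multipoles and uses no geometrical optics approximation. The created energy stays below the mass of the shell only if $\epsilon^3>8\pi\gamma\,l_p^2r_s$. For large masses this excludes both $\epsilon\sim l_p^2/r_s$ and $\epsilon\sim l_p$ as end points of a free fall with small backreaction. An explicit value of $\gamma$ is obtained under a standard short-distance assumption on the state.
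\end{abstract}

\maketitle

\section{Introduction}\label{Sec1}

A Black Hole (BH) forms when collapsing matter crosses its gravitational radius $r_s=2GM$. Exotic Compact Objects (ECOs) are alternatives in which the matter stays outside that radius, so that neither a horizon nor a singularity appears \cite{CP}. Their simplest model is a thin shell, or black shell, whose classical fall ends at a radius $R$ with a small closeness parameter or cutoff:
\begin{equation}
\epsilon=R-r_s .
\end{equation}
We set $c=1$ and write $l_p^2=G\hbar$ and $A=4\pi r_s^2$.

Rojas and Arenas \cite{RA} proposed that $\epsilon$ is fixed by the time $t_2$ at which a Fiducial Observer (FIDO) sees the fall of a dust shell end. They identified the brick wall entropy of the thermal atmosphere \cite{tH,MI} with the Bekenstein--Hawking entropy $S_{BH}$ and estimated:
\begin{equation}
\epsilon\lesssim\kappa_0l_p^2,\qquad \kappa_0=\frac{1}{2r_s}.
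\label{old}
\end{equation}
Their model does not include the quantum radiation produced by stopping the shell.

That radiation has been studied in two-dimensional approximations. Paranjape and Padmanabhan found a negligible radiated mass for shells that stop near $r_s$ \cite{PP}. Harada et al.\ showed that the braking produces two bursts at infinity \cite{HCM}, and later work varied the boundary condition, the equation of state and the interior \cite{KH,OHN}. These calculations prescribe the braking and keep only the lowest multipoles, because the others are screened from infinity by the potential barrier. Barcel\'o et al.\ found, also in two dimensions, a large vacuum stress when a horizon is approached slowly \cite{BLSV}.

Four-dimensional results concern other situations. Mathur and Mehta constrained the temperature of static ECOs \cite{MM}, and Arrechea et al.\ computed the vacuum stress of static shells \cite{Arr}. Brustein et al.\ summed angular modes up to a Planckian cutoff for a null shell that is not braked \cite{BMM}. Marolf estimated from thermal fluctuations that a horizon has a proper width of order $(l_p^2r_s)^{1/3}$ \cite{Mar}, and Freivogel et al.\ gave that width an operational definition \cite{FSV}.

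Our purpose is to derive a bound on the cutoff that holds for every way of halting the shell. The high multipoles are screened from infinity, but they can enter the interior. Heuristically, the shell must change its motion within a proper time of order $\epsilon$, which excites about $A/\epsilon^2$ partial waves with an energy $\hbar/\epsilon$ each. We prove the corresponding lower bound on the interior energy $\mathcal E$, and with it a necessary condition for small backreaction:
\begin{equation}
\mathcal E\geq\gamma\,\frac{\hbar A}{\epsilon^3},\qquad
\epsilon>\left(8\pi\gamma\,l_p^2r_s\right)^{1/3}.
\label{intro}
\end{equation}
A single partial wave would reach the energy $M$ only at the scale \eqref{old}.

In Section \ref{Sec2}, the model is defined and the interior energy is bounded by the squeezing of the field. Section \ref{Sec3} describes the kinematics common to all halted shells. The bound on the closeness parameter is obtained in Section \ref{Sec4} and discussed in Section \ref{Sec5}.

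\section{Quantum Field Foundation of the Cutoff for a Black Shell}\label{Sec2}

Consider a thin spherical shell of radius $R(\tau)$, with $\tau$ its proper time, that separates the metrics:
\begin{equation}
ds^2_{in}=-dT^2+dr^2+r^2d\Omega^2,\qquad
ds^2_{out}=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad f=1-\frac{r_s}{r}.
\label{metric}
\end{equation}

We compare two histories. In the \emph{reference collapse}, the shell is at rest at $r_0>r_s$ until it is released. It then follows a smooth trajectory, with $\dot R$ continuous at the release, and crosses $r_s$ with $\dot R=-u<0$. The main example is dust \cite{Isr}:
\begin{equation}
\dot R^2=\left(a+\frac{r_s}{4aR}\right)^2-1,\qquad
a=\frac12\left(1+\sqrt{1-\frac{r_s}{r_0}}\right),\qquad u=a-\frac1{4a}.
\label{dust}
\end{equation}

A \emph{halted collapse} agrees with the reference collapse up to the event $B$ where $R=r_s+\epsilon$. Afterwards, $R(\tau)$ is any $C^1$ function, defined for all later proper times, with $R>r_s$. The shell may come to rest, oscillate, bounce or creep towards $r_s$. Its surface stress is whatever the junction conditions require. In the interior we use:
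\begin{equation}
U=T-r+r_s,\qquad V=T+r-r_s,
\end{equation}
with the origins of $T$ and $v$ chosen so that $V=v=0$ at $B$. There, $U=-2\epsilon$.

The quantum field is the Maxwell field, coupled to the shell only through the metric. It separates into independent real partial waves $\psi_\alpha$, labeled by $l\geq1$, $m$ and the parity \cite{RTV}. Each is a canonical field on the two-dimensional radial spacetime, with:
\begin{equation}
\Box_2\psi=\mu^2\psi,\qquad \mu^2=\frac{l(l+1)}{r^2}.
\label{wave}
\end{equation}
We write $k=\sqrt{l(l+1)}/r_s$. As $k_mr_s\to\infty$, the number of partial waves with $k\leq k_m$ is asymptotic to $Ak_m^2/2\pi$.

The state is any state of the Fock space of the initial static configuration. Its energy above the ground state is $E_0=\sum_\alpha E_\alpha$, and $E_0=0$ is the in-vacuum. For an operator $X$, let $\|X\|=\langle X^\dagger X\rangle^{1/2}$.

Fix lengths $\epsilon\leq L\leq D/25$ and $D\leq r_s/25$, and consider the box:
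\begin{equation}
D\leq T\leq2D,\qquad D\leq r_s-r\leq2D .
\label{box}
\end{equation}
In a halted collapse, it lies in the domain of dependence of the flat slice $T=3D/2$, $r<r_s$. Therefore, the field in the box has the Minkowski commutator, and its stress tensor is renormalized by subtracting the Minkowski vacuum. We denote by $\|X\|_0$ the norm in that vacuum. The quantity to be bounded is the time-averaged energy of the layer:
\begin{equation}
\mathcal E=\int_D^{2D}dT\,g(T)^2\int_{D\leq r_s-r\leq2D}d^3x\,\langle T_{TT}\rangle_{ren},\qquad
g=\sqrt{\frac{8}{3D}}\,\sin^2\frac{\pi T}{D},
\label{E}
\end{equation}
where $g$ is extended by zero and $\int g^2dT=1$.

The angular integral of $r^2T_{TT}$ is $\sum_\alpha(X_1^2+X_2^2+X_3^2)$, with $X_1=\partial_V\psi_\alpha$, $X_2=\partial_U\psi_\alpha$ and $X_3=\mu\psi_\alpha/\sqrt2$. Following the method of quantum energy inequalities \cite{FE,Few}, define:
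\begin{equation}
B_i(\nu,r)=\int dT\,g\,e^{i\nu T}X_i,\qquad
\mathcal H_\alpha=\frac1\pi\sum_{i}\int dr\int_0^\infty d\nu\,\|B_i\|^2,
\end{equation}
and let $\mathcal H^0_\alpha$ be the vacuum value of $\mathcal H_\alpha$. The difference of two two-point functions is symmetric, so Parseval's identity gives:
\begin{equation}
\mathcal E=\sum_\alpha\left(\mathcal H_\alpha-\mathcal H_\alpha^0\right).
\label{split}
\end{equation}
If the state is not Hadamard in the box, we take \eqref{split} as the definition of $\mathcal E$, allowing the value $+\infty$.

The vacuum correlation function of the two polarizations has spectral density $\hbar\omega^3/2\pi^2$. Its contribution per unit volume is the known one \cite{Pf}:
\begin{equation}
\frac1\pi\int_0^\infty d\nu\int_0^\infty d\omega\,\frac{\hbar\omega^3}{2\pi^2}\,|\hat g(\nu+\omega)|^2
=\frac{\hbar}{8\pi^2}\int g''^2dT=\frac{2\pi^2\hbar}{3D^4}.
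\end{equation}
The volume of the layer is less than $AD$. Hence:
\begin{equation}
\sum_\alpha\mathcal H^0_\alpha\leq\frac{2\pi^2}{3}\,\frac{\hbar A}{D^3}<6.6\,\frac{\hbar A}{D^3}.
\label{QEI}
\end{equation}

The usual energy inequality discards the positive terms $\mathcal H_\alpha$. We keep them and bound them from below. Let $F(V)$ be real and Lipschitz, supported in $|V|\leq L$, with $\int F^2dV\leq2L/3$. For one partial wave, define:
\begin{equation}
\Phi(U)=\int F\,\partial_V\psi\,dV,\qquad \Phi=\Phi(3D).
\label{Phi}
\end{equation}
By \eqref{wave}, $\Phi'(U)=-\frac14\int\mu^2F\psi\,dV$. On $|U-3D|\leq D/2$, set $\theta=\frac12\,\mathrm{sgn}(U-3D)-(U-3D)/D$. An integration by parts over this range gives:
\begin{equation}
\Phi=\int\left[\frac{\Phi(U)}{D}-\theta\,\Phi'(U)\right]dU
=\int dT\,dr\,g\,(y_1X_1+y_3X_3),\qquad
y_1=\frac{2F}{Dg},\quad y_3=\frac{\theta\mu F}{\sqrt2\,g}.
\label{rep}
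\end{equation}

On the support of the $y_i$, both $T$ and $r_s-r$ lie between $1.23D$ and $1.77D$, so $g^2\geq1/(2D)$. If $kD\leq9$, then $\mu^2D^2\leq96$ in the box. Using $\int\theta^2dU=D/12$ and $dT\,dr=\frac12dU\,dV$:
\begin{equation}
\int(y_1^2+y_3^2)\,dT\,dr\leq\left(4+\frac{96}{24}\right)\int F^2dV\leq\frac{16L}{3}.
\end{equation}

Let $\hat y_i=\int y_ie^{i\nu T}dT$. Parseval's identity splits \eqref{rep} as $\Phi=b+b^\dagger$, and the Cauchy--Schwarz inequality bounds $b$:
\begin{equation}
b=\sum_{i=1,3}\int dr\int_0^\infty\frac{d\nu}{2\pi}\,\hat y_i^{\,*}B_i,\qquad
\|b\|^2\leq\frac{4L}{3}\,\mathcal H_\alpha,\qquad
\|b\|_0^2\leq\frac{4L}{3}\,\mathcal H^0_\alpha .
\end{equation}
The commutator $[b,b^\dagger]$ is a number, the same in both states. Thus $\|b^\dagger\|^2\geq[b,b^\dagger]=\|b^\dagger\|_0^2-\|b\|_0^2$, which implies:
\[
\|b^\dagger\|\geq\|b^\dagger\|_0-\|b\|_0\geq\|\Phi\|_0-2\|b\|_0 .
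\]
Since $\|\Phi\|\geq\|b^\dagger\|-\|b\|$, we obtain:
\begin{equation}
\|\Phi\|_0-\|\Phi\|\leq\|b\|+2\|b\|_0\leq\sqrt{\frac{20L}{3}\left(\mathcal H_\alpha+\mathcal H_\alpha^0\right)}.
\end{equation}

Finally, we combine this with \eqref{split} and \eqref{QEI}. With $x_+=\max(x,0)$:
\begin{equation}
\mathcal E\geq\frac{3}{20L}\sum_{\alpha:\;kD\leq9}\big(\|\Phi_\alpha\|_0-\|\Phi_\alpha\|\big)_+^2-13.2\,\frac{\hbar A}{D^3}.
\label{master}
\end{equation}
Every partial wave squeezed below its vacuum variance costs energy. All the remaining partial waves together cannot subtract more than the last term.

\section{Kinematic Origin of the Squeezing for a Black Shell}\label{Sec3}

An ingoing light ray has the label $v$ outside the shell and $V$ inside. From \eqref{metric}, the two are related by:
\begin{equation}
q=\frac{dV}{dv}=\frac{\sqrt{f+\dot R^2}-\dot R}{\sqrt{1+\dot R^2}-\dot R},\qquad 0<q<1 .
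\label{q}
\end{equation}
In the reference collapse, $q$ is continuous at the horizon, where it equals $q_0=2u/(u+\sqrt{1+u^2})$. For dust, $q_0=1-1/(4a^2)$, which exceeds $1/2$ whenever $r_0\geq5r_s/4$.

In a halted collapse, $q$ is forced to drop. Let $R'=dR/dv$. Equality of the two induced metrics reads:
\begin{equation}
\left(\frac{d\tau}{dv}\right)^2=f-2R'=q\,(q-2R')>0,
\qquad\text{so}\qquad 2R'=\frac{f-q^2}{1-q}.
\end{equation}
If $q^2\geq f$, then $2R'\leq f-q^2$. If $q^2<f$, then $2R'<f<2f-q^2$. In both cases:
\begin{equation}
q^2\leq2f-2R' .
\end{equation}
Moreover, $R'<f/2\leq(R-r_s)/2r_s$ implies $f\leq(\epsilon/r_s)\,e^{v/2r_s}$ on the shell for $v\geq0$. Integrating, and using $R>r_s$ at $v=L$:
\begin{equation}
\int_0^Lq^2dv\leq2\epsilon+4\epsilon\left(e^{L/2r_s}-1\right)\leq3\epsilon,
\qquad\text{hence}\qquad V(L)\leq\sqrt{3\epsilon L}.
\label{compress}
\end{equation}
Thus, the rays with $-L<v<0$ fill an interior interval of length close to $q_0L$, while those with $0<v<L$ are compressed into a much shorter one if $L\gg\epsilon$.

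We choose a test function that is a symmetric triangle in the exterior label:
\begin{equation}
F(V)=\Lambda\big(v(V)/L\big),\qquad \Lambda(x)=(1-|x|)_+ .
\label{F}
\end{equation}
Since $q<1$, it is supported in $|V|\leq L$ and $\int F^2dV\leq2L/3$, as required in \eqref{Phi}.

Its vacuum variance can be computed for every $l$. In flat space, \eqref{wave} is the equation for $r$ times a partial wave of a massless scalar. The two-point function is therefore $(\hbar/2\pi)\,Q_l(Z)$, where $Q_l$ is the Legendre function of the second kind and $Z=1-\Delta U\Delta V/(2rr')$. As $\Delta U\to0$, its real part is $-(\hbar/4\pi)\ln|\Delta V|$, up to terms that depend on at most one of $V$ and $V'$. Those terms drop out because $\int dF=0$. This gives the familiar form of the vacuum on a null surface \cite{Wall}:
\begin{equation}
\|\Phi\|_0^2=\frac{\hbar}{4\pi}\,I(dF,dF),\qquad
I(\sigma,\sigma')=-\iint\ln|V-V'|\,d\sigma(V)\,d\sigma'(V').
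\label{log}
\end{equation}

Write $dF=\sigma_--\sigma_+$, where $\sigma_-$ and $\sigma_+$ are probability measures on $[V(-L),0]$ and $[0,V(L)]$. Let $L=K\epsilon$, with $K$ fixed and $\epsilon/r_s\to0$. The measure $\sigma_-$ depends only on the reference collapse and becomes uniform on $[-q_0L,0]$. Consequently:
\[
I(\sigma_-,\sigma_-)=\frac32-\ln(q_0L)+o(1),\qquad
-2I(\sigma_-,\sigma_+)\geq2\int\ln|V|\,d\sigma_-=2\ln(q_0L)-2+o(1).
\]
A probability measure on an interval of length $x$ has logarithmic energy at least $\ln(4/x)$, because the capacity of the interval is $x/4$ \cite{Ran}. By \eqref{compress}, $I(\sigma_+,\sigma_+)\geq\ln(4/\sqrt{3\epsilon L})$. Adding the three terms:
\[
I(dF,dF)\geq\frac12\ln\frac{16\,q_0^2K}{3e}+o(1).
\]
Since $16>3e$, for small $\epsilon/r_s$, for every halted collapse and every $l$:
\begin{equation}
\|\Phi\|_0^2\geq\frac{\hbar}{8\pi}\,\ln\left(q_0^2K\right).
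\label{vac}
\end{equation}

\section{Quantum Bound on the Closeness Parameter}\label{Sec4}

The vacuum variance \eqref{vac} grows without bound with $K$. We now show that the variance in the actual state does not.

Extend $U$ to the exterior along outgoing rays, and $v$ to the interior along ingoing rays. The radial metric is then $-N\,dU\,dv$, and \eqref{wave} becomes:
\begin{equation}
\partial_U\partial_v\psi+W\psi=0,\qquad W=\frac14N\mu^2 .
\label{null}
\end{equation}
Inside, $N=q$. Outside, $N=-2\partial_Ur$, which gives $\partial_v\ln N=r_s/2r^2$, and $N$ is continuous across the shell. Quantities of the reference collapse carry a bar. The two spacetimes and their fields coincide wherever $U\leq-2\epsilon$ or $v\leq0$.

Consider the rectangle $\mathcal R=\{-2\epsilon\leq U\leq3D,\ 0\leq v\leq L\}$, whose coordinate area is at most $4DL$. In any halted collapse, $q<1$ implies $N\leq e^{L/2r_s}$ on $\mathcal R$, and $r\geq r_s-2D$ there. In the reference collapse, $\bar N\to q_0<1$ and $\bar r\to r_s$ on $\mathcal R$ as $D/r_s\to0$. Hence, for small $D/r_s$, both $W$ and $\bar W$ lie between $0$ and $k^2/3$.

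Suppose that $k^2DL\leq1/4$, and define $\chi$ on $\mathcal R$ by:
\begin{equation}
\chi(U,v)=\Lambda(v/L)-\int_U^{3D}dU'\int_v^Ldv'\,W\chi .
\end{equation}
The integral operator has norm at most $1/3$ on bounded functions, so $\chi$ exists and $|\chi|\leq3/2$. It solves \eqref{null}, equals $\Lambda(v/L)$ on $U=3D$ and vanishes on $v=L$.

The difference $\delta=\psi-\bar\psi$ vanishes on the two past sides of $\mathcal R$ and satisfies $\partial_U\partial_v\delta+W\delta=(\bar W-W)\bar\psi$. Therefore:
\[
\partial_U(\chi\,\partial_v\delta)-\partial_v(\delta\,\partial_U\chi)=(\bar W-W)\chi\,\bar\psi .
\]
Integrating over $\mathcal R$ and using \eqref{F}:
\begin{equation}
\Phi=\bar\Phi+\bar\psi(\rho),\qquad
\bar\Phi=\int\Lambda(v/L)\,\partial_v\bar\psi\,\big|_{U=3D}\,dv,\qquad
\bar\psi(\rho)=\int_{\mathcal R}\rho\,\bar\psi\,dU\,dv,
\label{compare}
\end{equation}
where $\rho=(\bar W-W)\chi$ obeys $|\rho|\leq k^2/2$. The unknown trajectory now appears only in $\rho$.

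Both terms of \eqref{compare} are linear observables $\Psi$ of the reference collapse. On an initial static slice, $\Psi=a(\xi)+a^\dagger(\xi)$ for a one-particle vector $\xi$. Let $\hat\omega$ be the static frequency operator and $E[\zeta]$ the initial energy of a real classical solution $\zeta$. Let $\zeta_\Psi$ be the solution defined by $[\Psi,\bar\psi]=-i\hbar\,\zeta_\Psi$. Expansion in static modes gives:
\begin{equation}
(\xi,\hat\omega\xi)=\hbar\,E[\zeta_\Psi],\qquad
(\xi,\hat\omega^{-1}\xi)=\frac\hbar4\,\sup_\zeta\frac{\Psi(\zeta)^2}{E[\zeta]},
\label{dual}
\end{equation}
where $\Psi(\zeta)$ is the value of the observable on $\zeta$. Both right-hand sides are classical. In what follows, $C$ denotes constants that depend only on the reference collapse.

Let $\mathcal K$ be the compact region between the initial slice and the past light cone of a fixed point slightly to the future of the horizon crossing. In $\mathcal K$, label the ingoing rays by $\bar V$, a bi-Lipschitz function of $v$, and put $\bar T=(U+\bar V)/2$. The field equation is $\zeta_{U\bar V}+w\zeta=0$, with $w=\bar W/\bar q$, and it implies:
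\begin{equation}
\partial_U\left(\zeta_{\bar V}^2+w\zeta^2\right)+\partial_{\bar V}\left(\zeta_U^2+w\zeta^2\right)=\zeta^2\,(\partial_U+\partial_{\bar V})\,w .
\label{energy}
\end{equation}
Inside the shell, $w=\mu^2/4$ and the right-hand side vanishes. Outside, $\ln w$ is Lipschitz because $\dot{\bar R}$ is, and $w$ is continuous across the shell. Hence $|(\partial_U+\partial_{\bar V})w|\leq Cw$, uniformly in $l$. There is no flux through the center.

Gronwall's inequality applied to \eqref{energy} gives two estimates. Forward in time, the energy flux of a solution through any achronal curve in $\mathcal K$ is at most $CE[\zeta]$. Backward in time, a solution generated by characteristic data or by a source in $\mathcal K$ has $E^{1/2}$ at most $C$ times the square root of the flux of the data, or $C$ times the $L^1_{\bar T}L^2$ norm of the source. Near the horizon crossing, $w$ is comparable to $k^2$.

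Take $kD\leq1$. For $\Psi=\bar\Phi$, the solution $\zeta_\Psi$ has the data $\frac12\Lambda(v/L)$ on $U=3D$ and zero data on $v=L$. Thus:
\[
E[\zeta_\Psi]\leq C\left(\frac1L+k^2L\right)\leq\frac CL,\qquad
\Psi(\zeta)^2\leq\frac{2L}{3}\int_{-L}^{L}(\partial_v\zeta)^2dv\leq CL\,E[\zeta].
\]
For $\Psi=\bar\psi(\rho)$, the source has $L^1_{\bar T}L^2$ norm at most $Ck^2D^{3/2}$. On each slice of constant $\bar T$ through $\mathcal R$, the $L^2$ norm of $\zeta$ is at most $CE[\zeta]^{1/2}/k$. Thus:
\[
E[\zeta_\Psi]\leq Ck^4D^3\leq\frac CD,\qquad
\Psi(\zeta)^2\leq Ck^2D^3E[\zeta]\leq CD\,E[\zeta].
\]

In both cases, \eqref{dual} gives $(\xi,\hat\omega^{-1}\xi)\leq C\hbar D$ and
\[
(\xi,\xi)\leq(\xi,\hat\omega\xi)^{1/2}\,(\xi,\hat\omega^{-1}\xi)^{1/2}\leq C\hbar .
\]
In any state, $\|\Psi\|\leq(\xi,\xi)^{1/2}+2\|a(\xi)\|$ and $\|a(\xi)\|^2\leq(\xi,\hat\omega^{-1}\xi)\,E_\alpha/\hbar$. Therefore, for $kD\leq1$ and small $D/r_s$:
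\begin{equation}
\|\Phi_\alpha\|\leq C_*\left(\sqrt\hbar+\sqrt{DE_\alpha}\right),
\label{actual}
\end{equation}
where $C_*$ does not depend on $l$, $K$, $D/\epsilon$ or the trajectory after $B$.

Now choose $K$ with $\ln(q_0^2K)\geq8\pi(2C_*+1)^2$, and set $L=K\epsilon$ and $D=2500L$. For small $\epsilon/r_s$, at least $A/(7D^2)$ partial waves have $kD\leq1$. Suppose that $E_0\leq\hbar A/(14D^3)$. Then at most $A/(14D^2)$ of them have $E_\alpha>\hbar/D$. For each of the others, \eqref{vac} and \eqref{actual} give $\|\Phi_\alpha\|_0-\|\Phi_\alpha\|\geq\sqrt\hbar$. By \eqref{master}:
\begin{equation}
\mathcal E\geq\frac{3}{20L}\,\frac{\hbar A}{14D^2}-13.2\,\frac{\hbar A}{D^3}>13\,\frac{\hbar A}{D^3}.
\label{first}
\end{equation}
This proves the general bound, with $\gamma=(2500K)^{-3}/14$.

The constant $C_*$ has not been computed. A numerical value of $\gamma$ follows under an additional assumption. We call the state \emph{vacuum-like} if, as $\epsilon\to0$ with $L/\epsilon$ and $D/\epsilon$ fixed, the norms of $\bar\Phi$ and $\bar\psi(\rho)$ approach their values in the vacuum of a field of mass $k$ on the flat metric $-q_0\,dU\,dv$. The convergence is to be uniform for $|\rho|\leq k^2/2$ and for $k\epsilon$ in compact subsets of $(0,\infty)$. This is a form of the short-distance condition used to derive the Hawking effect \cite{FH}. It concerns only the reference collapse, and we do not prove it here for the in-vacuum of a thin shell.

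Assume that the state is vacuum-like and that $q_0\geq1/2$. Take:
\begin{equation}
L=10^4\epsilon,\qquad D=10^8\epsilon,\qquad k_m^2=\frac{1}{200DL},
\end{equation}
so that $k_mD<9$. For small $\epsilon/r_s$, at least $Ak_m^2/7$ partial waves have $k_m/10\leq k\leq k_m$. For all of them, \eqref{vac} gives $\|\Phi\|_0>0.557\sqrt\hbar$.

The flat two-point function of mass $k$ has the same logarithmic singularity on a null line, so \eqref{log} applies to $\bar\Phi$ with $v$ in place of $V$. A symmetric triangle has $I=4\ln2$. Hence $\|\bar\Phi\|$ tends to $(\hbar\ln2/\pi)^{1/2}<0.470\sqrt\hbar$.

For the second term, boost $U$ and $v$ into $t-x$ and $t+x$ so that $\mathcal R$ becomes a square of side $s$, with $s^2\leq4DL$ and $dU\,dv=2\,dt\,dx$. In these coordinates all frequencies are at least $\sqrt{q_0}\,k\geq k/\sqrt2$. A field smeared at fixed $t$ with $h(x)$ therefore has variance at most $(\hbar/\sqrt2k)\int h^2dx$. Here $|h|=2|\rho|\leq k^2$, and the time integral of the square root of the width of the square is $\frac23s^{3/2}$. The flat value of $\|\bar\psi(\rho)\|$ is thus at most:
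\begin{equation}
\frac23\,2^{-1/4}\,(ks)^{3/2}\sqrt\hbar\leq\frac23\,2^{-1/4}\,(0.02)^{3/4}\sqrt\hbar<0.030\sqrt\hbar .
\end{equation}

By \eqref{compare}, $\|\Phi\|_0-\|\Phi\|\geq0.05\sqrt\hbar$ for small $\epsilon$. Then \eqref{master} gives:
\begin{equation}
\mathcal E\geq\frac{3}{20L}\,\frac{A}{1400DL}\,\frac{\hbar}{400}-13.2\,\frac{\hbar A}{D^3}
>(2.67-1.32)\times10^{-23}\,\frac{\hbar A}{\epsilon^3}.
\label{second}
\end{equation}

We have proved the following two statements:
\begin{itemize}
\item For each reference collapse there are positive constants $\gamma$, $\epsilon_0/r_s$ and $D/\epsilon$ such that every halted collapse with $\epsilon<\epsilon_0$, in every initial state, satisfies:
\begin{equation}
\max(E_0,\mathcal E)\geq\gamma\,\frac{\hbar A}{\epsilon^3}.
\label{main}
\end{equation}
In particular, $\mathcal E\geq\gamma\hbar A/\epsilon^3$ in the in-vacuum. For dust, the constants depend only on $r_0/r_s$.
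\item If $q_0\geq1/2$ and the state is vacuum-like, then for all sufficiently small $\epsilon$ every halted collapse satisfies $\mathcal E\geq10^{-23}\,\hbar A/\epsilon^3$, with $D=10^8\epsilon$.
\end{itemize}

\section{Summary and Discussion}\label{Sec5}

The model consists of a transparent shell that falls classically to $r_s+\epsilon$ and never crosses $r_s$. Avoiding the horizon compresses the ingoing light rays, as expressed by \eqref{compress}. The compression squeezes a number of partial waves of order $A/\epsilon^2$, and each of them costs an energy of order $\hbar/\epsilon$.

The energy $\mathcal E$ lies in a region that the model takes to be flat. To first order, it changes $2Gm/r$ across the layer by about $\mathcal E/M$, where $m$ is the Misner--Sharp mass. Small backreaction therefore requires at least $\mathcal E<M$ and $E_0<M$. For $\epsilon<\epsilon_0$, \eqref{main} then yields:
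\begin{equation}
\epsilon>\left(8\pi\gamma\,l_p^2r_s\right)^{1/3}.
\label{cutoff}
\end{equation}
As $M$ grows, this exceeds the estimate \eqref{old} by a factor proportional to $(r_s/l_p)^{4/3}$, and the Planck length by one proportional to $(r_s/l_p)^{1/3}$. A finite number of other fields obeying inequalities like \eqref{QEI} cannot cancel the effect. They only increase the coefficient $13.2$ in \eqref{first}, which is compensated by a larger $D/L$.

The combination $(l_p^2r_s)^{1/3}$ also appears in \cite{Mar}, as a proper distance. In \eqref{cutoff} it is an areal distance, and the corresponding proper distance is much larger, of order $l_p^{1/3}r_s^{2/3}$.

Near the horizon, the FIDO time along the classical fall is $t_2=r_s\ln(r_s/\epsilon)+O(r_s)$. Hence \eqref{cutoff} is equivalent to:
\begin{equation}
t_2\leq\frac13\,r_s\ln S_{BH}+O(r_s),
\end{equation}
one third of the time needed to reach \eqref{old}. The brick wall entropy is proportional to $r_s/\epsilon$ \cite{tH}, so it is only $O(S_{BH}^{1/3})$ at that moment. The entropy matching of \cite{RA} cannot mark the end of the fall of a transparent shell that becomes an ECO with small backreaction.

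For one solar mass, the asymptotic value $\gamma=10^{-23}$ gives $\epsilon>5\times10^{-30}$ m, about $3\times10^5\,l_p$, whereas \eqref{old} is of order $10^{-74}$ m. Harada et al.\ consider a model, their case $\beta=1$, in which a shell of that mass begins to brake about $6\times10^{-35}$ m outside $r_s$ \cite{HCM}. For it, the same value gives $\mathcal E>10^{14}M$. This does not contradict their flux at infinity, from which the high multipoles are screened, but it makes the flat interior inconsistent.

The result has several limits. It bounds the point at which the classical fall ends, so a shell that brakes earlier and then contracts slowly may settle closer to $r_s$. The constants are far from optimal, the threshold $\epsilon_0$ is not explicit, and we have not proved a matching upper bound on $\mathcal E$. The calculation is made on a fixed background and does not say what happens when \eqref{cutoff} fails. Extensions to reflecting surfaces, thick bodies and rotation remain open.

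\end{document}
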